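\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{defn}{\bf Definition}[section]
\newtheorem{ass}{\bf Assumption}[section]
\newtheorem{remark}{\bf Remark}[section]
\newtheorem{lem}{\bf Lemma}
\renewcommand{\thelem}{A.\arabic{lem}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\fin}{\hfill$\diamond$}
\allowdisplaybreaks

\begin{document}

\title{On the Optimality of Time-Invariant Causal Codes\\ for Partially Observed Markov Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partially observed Markov source is to be coded at a fixed rate with zero delay. For a finite horizon, Y\"uksel showed that an optimal encoder needs only its filter, the receiver's belief about that filter, and the time. We prove that, for the long-run average cost and every stationary source on Polish spaces, an optimal code exists which is deterministic and does not use the time. The cost is bounded and is lower semicontinuous on a compact decision space. No ergodicity, filter stability, continuity of the dynamics or restriction on the quantizer cells is assumed. If the hidden chain is finite, irreducible and aperiodic, such a code is within $O(1/T)$ of the optimum at horizon $T$, whatever the observation channel. The same rate is obtained for stable linear sources under quadratic cost, without convex codecells. A counterexample shows that for a nonstationary source even time-varying belief-based codes can be strictly suboptimal.
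\end{abstract}

\section{Introduction}

The source and its observations are generated for $t\ge0$ by
\begin{equation}\label{model}
x_{t+1}=f_1(x_t,w_t),\qquad y_t=f_2(x_t,r_t).
\end{equation}
Here $x_t$ and $y_t$ take values in Polish spaces $\X$ and $\mathbb{Y}$, and $f_1,f_2$ are Borel. The sequences $\{w_t\}$ and $\{r_t\}$ are i.i.d., and are independent of each other and of $x_0\sim\nu_0$. The source is {\em stationary} if $\nu_0$ is invariant for $\{x_t\}$.

Let $\M=\{1,\dots,M\}$ with $M\ge2$. A {\em code} consists of an encoder and a receiver. At time $t$ the encoder sends a symbol $q_t\in\M$, which is a Borel function of $y_{[0,t]}=(y_0,\dots,y_t)$. The receiver at once produces a decision $v_t=\gamma(q_{[0,t]})$ in a space $\U$. For a cost $c\ge0$ put
\[
J_T=\frac1T\,\E\sum_{t=0}^{T-1}c(x_t,v_t),\qquad J=\limsup_{T\to\infty}J_T,\qquad J^*=\inf J,
\]
where the infimum is over all codes.

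Write $\mathcal P(\cdot)$ for a space of probability measures with the weak topology, and let $\Sp=\mathcal P(\X)$. The encoder's {\em filter} and the receiver's {\em belief} are
\[
\pi_t=\PP(x_t\in\cdot\mid y_{[0,t]})\in\Sp,\qquad
\Xi_t=\PP(\pi_t\in\cdot\mid q_{[0,t-1]})\in\mathcal P(\Sp).
\]
Relative to the filtration of the observations, $\{\pi_t\}$ is a time-homogeneous Markov chain with a Borel kernel $P$ \cite[Ch.~10]{BS}, \cite{Yuksel}. We denote its initial law by $\xi_0=\Xi_0$.

\begin{defn}
An {\em action} is a pair $a=(Q,u)$ of a Borel quantizer $Q:\Sp\to\M$ and a codebook $u:\M\to\U$. The {\em successors} of a belief $\xi$ under $a$ are the beliefs
\begin{equation}\label{succ}
\xi^q=\frac1{p_q}\int_{\{Q=q\}}P(\cdot\mid s)\,\xi(ds),\qquad\text{for those $q$ with } p_q:=\xi(Q=q)>0 .
\end{equation}
A code is {\em time-invariant} if there is one map $\phi$ from beliefs to actions such that, for all $t$,
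\[
(Q_t,u_t)=\phi(\Xi_t),\qquad q_t=Q_t(\pi_t),\qquad v_t=u_t(q_t).
\]
\fin
\end{defn}

Under such a code $\Xi_{t+1}$ is the successor of $\Xi_t$ with index $q_t$, so both terminals can compute it recursively. Only countably many beliefs ever occur, and it suffices to define $\phi$ on these. Hence the measurability of $\phi$ in $\xi$ needs no attention. In the literature these codes are called deterministic stationary Walrand--Varaiya policies. We ask whether one of them attains $J^*$.

\subsection{Relevant literature}

The finite-horizon structure of optimal codes was found by Witsenhausen \cite{Wit} and by Walrand and Varaiya \cite{WV}. Y\"uksel \cite{Yuksel} extended it to the model (\ref{model}), and his theorem is our starting point.

Four papers on the average cost are closest to this one. Borkar, Mitter and Tatikonda \cite{BMT} obtained optimal stationary policies for a partially observed source with regular dynamics and an entropy-penalized cost, within a prescribed class of nearest neighbor quantizers of the current observation. Linder and Y\"uksel \cite{LY} treated stationary, fully observed sources in $\mathbb R^d$ with regular transition densities. They obtained optimal codes which are deterministic but time-varying, and also stationary ones which use shared randomness and convex cells. They left open the optimality of deterministic stationary codes. Wood, Linder and Y\"uksel \cite{WLY} proved it, with an $O(1/T)$ rate, for fully observed, finite, irreducible and aperiodic chains. Ghomi, Linder and Y\"uksel \cite{GLY} proved the analogous statement for fully observed contractive linear sources, within the class of codes with convex cells. Later work \cite{CLY,CAY} concerns near-optimal designs for finite sources.

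General control theory does not settle the question. A Markov decision process with countably many states and finitely many actions can have an average-optimal policy and no stationary one \cite{FR}. For partially observed processes, the optimality equation is obtained under hypotheses such as contraction of the filter \cite{DKY}. But the filter of a finite ergodic chain may never forget its initial condition \cite{Kaijser}.

Our proofs borrow several ideas. Fixing the receiver and optimizing the encoder is due to \cite{Wit}, and writing a value function as a minimum of linear functionals to \cite{SS}. Lower limits of discounted values are used as in \cite{Schal}, although we apply them to the linear functionals and not to the value function. Construction over increasingly long periods appears in \cite{LY}, and coupling bounds on values in \cite{BMT,WLY,GLY}. The exterior-square argument in Lemma~\ref{forget} is adapted from the work of Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP} on quantum trajectories, where a purification hypothesis is assumed. Related exponential estimates for hidden Markov models were proved by Travers \cite{Travers} under a path-mergeability hypothesis.

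\subsection{Contributions of the paper}

\begin{itemize}
\item For every stationary source (\ref{model}), a time-invariant code is optimal among all codes (Theorem~\ref{main}). This carries the main theorem of \cite{Yuksel} to the infinite horizon, removes the time from its sufficient statistic, and adds existence. For bounded costs as in Assumption~\ref{A}, it answers the question left in \cite{LY} with no condition on the source kernel.
\item For a finite, irreducible and aperiodic hidden chain, the rate $O(1/T)$ of \cite{WLY} holds for every observation channel (Theorem~\ref{rate}).
\item Stationarity cannot be omitted from Theorem~\ref{main}, even if the code may use the time (Proposition~\ref{counter}).
\item For stable linear sources, the conclusions of \cite{GLY} hold among all codes, with no assumption on the noise beyond a second moment. They also hold for partially observed Gaussian sources (Theorem~\ref{lqg}).
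\end{itemize}

Section II states the main results. Section III gives the counterexample, Section IV treats linear sources, and Section V concludes. The main results are proved in the Appendix.

\section{Time-Invariant Coding of a Partially Observed Markov Source}

\subsection{Revisiting the finite-horizon and fully observed cases}

For comparison we recall two results. Neither is used in our proofs.

\begin{thm}[Y\"uksel {\cite[Theorem II.5]{Yuksel}}]\label{old}
Let $c$ be bounded and measurable, and fix $T$. If an encoder is optimal for $J_T$, then so is one that selects a quantizer from $(\Xi_t,t)$ and applies it to $\pi_t$. \fin
\end{thm}

\begin{thm}[Wood, Linder and Y\"uksel \cite{WLY}]\label{wly}
Let $\X$ and $\U$ be finite, let $y_t=x_t$, and let $\{x_t\}$ be irreducible and aperiodic. Then some time-invariant code satisfies $J_T\le J^*+K/T$ for a constant $K$ and all $T$. \fin
\end{thm}

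The proof of Theorem~\ref{wly} shows by coupling that knowledge of the initial state has bounded total value. With partial observations this is false. Take $x_t=(b_{t-1},b_t)$ with independent fair bits $b_t$, and $y_t=b_{t-1}\oplus b_t$. An encoder that knows $x_0$ knows every $b_t$, while one that starts from the invariant law learns nothing about any single $b_t$.

\subsection{Optimality of time-invariant codes}

\begin{ass}\label{A}
$\U$ is a compact metric space, $c:\X\times\U\to[0,1]$ is Borel, and $c(x,\cdot)$ is lower semicontinuous for each $x$. \fin
\end{ass}

The bound $1$ is only a normalization. Our main results are the next two theorems.

\begin{thm}\label{main}
Let the source be stationary and let Assumption~\ref{A} hold. Every code satisfies $J_T\ge J^*$ for all $T$, and there is a time-invariant code with
\[
\lim_{T\to\infty}J_T=J^*.
\]
In particular, no average cost is lost by restricting the encoder to a fixed deterministic function of $(\Xi_t,\pi_t)$ and the receiver to a fixed function of $(\Xi_t,q_t)$. \fin
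\end{thm}

\begin{thm}\label{rate}
Suppose in addition that $\X$ is finite and $\{x_t\}$ is irreducible and aperiodic. The observation channel is arbitrary. Then there is a time-invariant code with
\[
J^*\le J_T\le J^*+K/T,\qquad T\ge1,
\]
where $K<\infty$ depends only on the transition matrix and the observation channel. \fin
\end{thm}

\begin{remark}
Some condition ensuring that minima are attained is necessary. If $\U=(0,1]$ and $c(x,u)=u$, then $J^*=0$. For an i.i.d.\ source $\Xi_t$ is constant, so a time-invariant code repeats one action and has positive cost. \fin
\end{remark}

\begin{remark}
Every stationary process $\{(x_t,y_t)\}$ on Polish spaces has the form (\ref{model}) when its entire past is taken as the state. Theorem~\ref{main} therefore covers all such processes, with the filter of the enlarged state. Markov sources of higher order and a fixed decoding delay are included by the finite state augmentation of \cite[Section II-C]{Yuksel}. \fin
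\end{remark}

\begin{remark}
The proof of Theorem~\ref{main} divides the beliefs into three classes. From beliefs of the first class the filter regenerates in cycles of finite mean length, and an optimality inequality can be solved. Each belief of the second class is rare under every code. Each belief of the third class can be made rare by a small change of the quantizers. On the last two classes we use actions that are nearly optimal for a discounted cost, with a discount factor that depends on the belief. In effect, the belief supplies as much of a clock as is needed. This argument gives no rate and no continuity of $\phi$. The code of Theorem~\ref{rate} comes from a single optimality inequality. \fin
\end{remark}

\section{Nonstationary Sources: A Counterexample}

Theorem~\ref{old} holds for every $\nu_0$. Its infinite-horizon analogue does not.

\begin{prop}\label{counter}
There are a fully observed Markov source on a countable space and a cost $c$, with $c/4$ satisfying Assumption~\ref{A}, for which the following holds when $M=3$. Some code has $J=1/2$. Every encoder which selects a quantizer from $(\Xi_t,t)$ and applies it to $\pi_t$ has $J\ge3/5$, whatever the receiver. \fin
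\end{prop}

\textbf{Proof.}
Let $x_0$ be a fair coin. Let $a,b,e_2,e_3,\dots$ be uniform on $\{1,2,3\}$, and independent of each other and of $x_0$. For $t\ge1$ put $x_t=(a,b,e_{[2,t]})$. This is a time-homogeneous chain, and we let $y_t=x_t$. Choose a set $I$ of times such that both $I$ and its complement have upper density one. The {\em target} at time $t\ge1$ is $(a,e_{[2,t]})$ if $t\in I$, and $(b,e_{[2,t]})$ otherwise.

Let $\U$ be $\{1,2,3\}^{\mathbb N}$ together with an isolated point $*$, which stands for abstaining. There is no cost at time $0$. At time $t\ge1$, abstaining costs $1$, a sequence that begins with the target costs $0$, and any other sequence costs $4$.

Consider the code that sends the coin, then $a$ or $b$ according to the coin, and then $e_2,e_3,\dots$. The receiver reports the target when it has it and abstains otherwise. This code has $J=1/2$.

Now take an encoder of the restricted form. Since $\Xi_1$ does not depend on $q_0$, induction shows that $q_{[1,t]}$ is a function of $x_t$ alone. The bounds below hold conditionally on each value of $q_0$. For $\omega\in\M^t$, let $S_\omega$ be the set of values of $x_t$ that produce $q_{[1,t]}=\omega$. Each value has probability $3^{-t-1}$. Let $i(\omega)$ be the largest number of elements of $S_\omega$ with a common $(a,e_{[2,t]})$, and $j(\omega)$ the largest number with a common $(b,e_{[2,t]})$. Both lie in $\{0,1,2,3\}$, and neither increases when $\omega$ is extended.

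Let $t\in I$. Compared with abstaining, a guess saves $1$ on each element of $S_\omega$ for which it is right and loses $3$ on each other element. It is right on at most three elements. So it gains only if it is right on all of $S_\omega$, in which case $j(\omega)=1$. The expected cost at time $t$ is therefore at least
\[
1-\tfrac13\,\E\big[i(\omega)1_{\{j(\omega)=1\}}\big],
\]
where $\omega$ is now uniform on $\M^t$. For $t\notin I$ the same holds with $i$ and $j$ exchanged.

Along a uniformly random infinite word, $i$ and $j$ are eventually constant. Let $R$ and $C$ be the limits of $i1_{\{j=1\}}$ and $j1_{\{i=1\}}$. By the choice of $I$,
\[
J\ge1-\tfrac13\min(\E R,\E C),\qquad
(R,C)\in\{(0,0),(1,1),(2,0),(3,0),(0,2),(0,3)\}.
\]
The quantizer at time $1$ divides the $3\times3$ array of pairs $(a,b)$ into three cells. The event $R=3$ requires the cell indexed by the first letter to contain a full row, and $C=3$ requires it to contain a full column.

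If no cell contains a full column, then $2R+3C\le6$, so $\min(\E R,\E C)\le6/5$. The same bound holds if no cell contains a full row. In the remaining case all full rows and columns lie in one cell, because rows meet columns. Then $\E(R+C)\le(3+2+2)/3$, and the minimum is at most $7/6$. In every case $J\ge3/5$. \fin

The first symbol gives the two terminals a shared random bit, and the belief forgets that bit. Shared randomness is useless for a fixed horizon. It helps here because it averages two codes whose costs oscillate in opposite phase.

\section{Application to Linear Sources with Quadratic Cost}

Let $x_{t+1}=Ax_t+w_t$ in $\mathbb R^d$, where $A$ has spectral radius less than one. Let $\U=\mathbb R^d$ and $c(x,v)=|x-v|^2$, for any inner product norm. We consider two cases.
\begin{itemize}
\item[(a)] $y_t=Cx_t+r_t$, the variables $x_0,w_t,r_t$ are centered Gaussian, and $r_t$ has nonsingular covariance.
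\item[(b)] $y_t=x_t$, and $x_0,w_t$ have arbitrary laws with finite second moments.
\end{itemize}
The finite-horizon structure in case (a) is given in \cite[Section IV]{Yuksel}. Case (b) is treated in \cite{GLY} for convex cells, $\|A\|<1$, and noise with a positive, bounded, Lipschitz density.

\begin{thm}\label{lqg}
In both cases there are a time-invariant code and a constant $K$ such that $|J_T-J^*|\le K/T$ for all $T\ge1$. \fin
\end{thm}

\textbf{Proof.}
We use the optimal discounted cost $V_\beta$ and Lemmas~\ref{disc} and \ref{acoi} of the Appendix. Compactify $\U$ by one point, which has infinite cost. A code of finite cost uses that point only on null cells, where it may be replaced by $0$.

In case (a), identify $\pi_t$ with its mean and covariance $(m_t,\Sigma_t)$. The Kalman filter gives
\[
m_{t+1}=Am_t+F(\Sigma_t)e_t,
\]
where the normalized innovations $e_t$ are i.i.d., $F$ is smooth, and $\Sigma_t$ follows a deterministic Riccati recursion. Since $A$ is stable, the model is stabilizable and detectable, so $\Sigma_t$ converges geometrically \cite[Ch.~4]{AM}. In case (b) take $m_t=x_t$, $\Sigma_t=0$, $F=I$ and $e_t=w_t$. In both cases the state space is $\mathbb R^d\times\{\Sigma_j:j\ge0\}$, and the conditional cost is $|m-v|^2$ plus a linear function of $\Sigma$. Also $\kappa=\sup_t\E|m_t|^2$ is finite.

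Let $\xi,\xi'$ be initial laws under each of which $\Sigma$ is constant and $\E|m|^2\le\kappa$. Drive the two chains with the same $\{e_t\}$. By stability of $A$ and geometric convergence of $\Sigma_t$, there are $C_0<\infty$ and $\rho<1$, independent of $\xi,\xi'$, such that
\[
\|m_t\|_{L^2}\le C_0,\qquad \|m_t-m'_t\|_{L^2}\le C_0\rho^t,
\]
and the two covariance terms of the cost differ by at most $C_0\rho^t$.

Take an optimal discounted code for the first chain. We may assume that $v_t=\E[m_t\mid q_{[0,t]}]$, so that $\|m_t-v_t\|_{L^2}\le C_0$. By Lemma~\ref{disc}(i), the same symbols and decisions may be used to bound the optimal cost of the second chain. Their cost at time $t$ increases by at most $(3C_0^2+C_0)\rho^t$. Summing over $t$ and using symmetry,
\begin{equation}\label{lin}
|V_\beta(\xi)-V_\beta(\xi')|\le K\qquad\text{for all }\beta\in(0,1).
\end{equation}

Adding $A^tm$ to the decisions shows that $V_\beta(\delta_{(m,\Sigma)})=V_\beta(\delta_{(0,\Sigma)})$. Hence $V_\beta(\delta_s)\ge V_\beta(\xi_0)-K$ for every state $s$. Put $g=\limsup_{\beta\uparrow1}(1-\beta)V_\beta(\xi_0)$. By (\ref{abel}), $g\le J^*<\infty$. Lemma~\ref{acoi} with $W\equiv K$ gives a time-invariant code with $J_T\le g+K/T$. It follows that $g=J^*$.

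For the lower bound, follow any code for $T$ steps and then an optimal discounted code for $\xi_0P^T$. By (\ref{lin}),
\[
V_\beta(\xi_0)\le TJ_T+\beta^TV_\beta(\xi_0)+K.
\]
Letting $\beta\uparrow1$ gives $Tg\le TJ_T+K$. \fin

\section{Conclusion}

For stationary sources, the filter and the receiver's belief suffice for optimal coding over an infinite horizon, with no clock and no randomization. Ergodic properties of the source were needed only for a rate of convergence, and even there the filter need not be stable. We have not addressed the computation of $\phi$, noisy channels, or several encoders. The proof of Theorem~\ref{main} uses the noiseless channel to announce regenerations exactly, so the noisy case would need a further argument.

\appendix

\subsection{Discounted costs and an optimality inequality}

In this subsection $\Sp$ may be any Borel space with a Borel kernel $P$. The space $\U$ is compact metric, and $\ell:\Sp\times\U\to[0,\infty]$ is Borel in $s$ and lower semicontinuous in $u$. A {\em realization} is a process $\{s_t\}$ that is Markov with kernel $P$ relative to some filtration $\{\mathcal F_t\}$. An encoder is any adapted $\M$-valued process, and $\ell_t=\ell(s_t,v_t)$. We write $\PP_\xi,\E_\xi$ when $s_0\sim\xi$, and $\xi\psi=\int\psi\,d\xi$. Conditionally on an event in $\mathcal F_t$ of positive probability, $\{s_{t+j}\}_{j\ge0}$ is again a realization.

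The coding problem is the case $s_t=\pi_t$ and $\ell(\pi,u)=\int c(x,u)\pi(dx)$. Indeed, conditioning on $y_{[0,t]}$ gives $\E c(x_t,v_t)=\E\ell_t$, and $\ell(\pi,\cdot)$ is lower semicontinuous by Fatou's lemma.

A receiver is a map $\gamma$ from the nonempty words over $\M$ to $\U$. In the product topology the receivers form a compact metrizable space $\Gamma$. For a word $\omega$ let $\gamma^\omega(\omega')=\gamma(\omega\omega')$. For $\beta\in(0,1)$ let $n_\beta=1/(1-\beta)$.

\begin{lem}\label{disc}
(i) There is a function $\alpha_\beta:\Sp\times\Gamma\to[0,\infty]$, Borel in $s$ and lower semicontinuous in $\gamma$, with
\begin{equation}\label{bell}
\alpha_\beta(s,\gamma)=\min_{q\in\M}\big\{\ell(s,\gamma(q))+\beta\,P\alpha_\beta(\cdot,\gamma^q)(s)\big\}.
\end{equation}
In every realization with initial law $\xi$, the least value of $\E\sum_t\beta^t\ell_t$ is attained and equals
\[
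V_\beta(\xi):=\min_{\gamma\in\Gamma}\xi\alpha_\beta(\cdot,\gamma).
\]
(ii) Suppose that $\ell\le1$. For an action $a=(Q,u)$ put
\[
\ell(\xi,a)=\int\ell\big(s,u(Q(s))\big)\,\xi(ds),\qquad
\Delta_\beta(\xi,a)=\ell(\xi,a)+\beta\sum_qp_qV_\beta(\xi^q)-V_\beta(\xi).
\]
Then $\Delta_\beta\le n_\beta$ and $|\Delta_\beta-\Delta_{\beta'}|\le|n_\beta-n_{\beta'}|$. For each $\xi$ and $\beta$ there is an action $(Q,u)$ such that
\begin{equation}\label{robust}
\Delta_\beta\big(\xi,(Q',u)\big)\le n_\beta\,\xi(Q'\ne Q)\qquad\text{for every quantizer }Q'.
\end{equation}
\end{lem}

\textbf{Proof.}
(i) Iterate the right side of (\ref{bell}), starting from $0$. The iterates increase, are Borel in $s$, and are lower semicontinuous in $\gamma$ by Fatou's lemma. Their limit $\alpha_\beta$ has the last two properties as well, and it solves (\ref{bell}) by monotone convergence.

By induction, the $n$th iterate is a lower bound for the conditional $n$-stage cost of every encoder used with $\gamma$. Consider the encoder that picks the least minimizer in (\ref{bell}) at $(s_t,\gamma^{q_{[0,t-1]}})$. Iterating (\ref{bell}) and dropping the nonnegative remainder shows that its cost is at most $\xi\alpha_\beta(\cdot,\gamma)$. Finally, this integral is lower semicontinuous on $\Gamma$, so it has a minimum.

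(ii) The first bound follows from $0\le V_\beta\le n_\beta$. For $\beta<\beta'$, comparing the costs of the same code shows that both $V_{\beta'}-V_\beta$ and $\beta'V_{\beta'}-\beta V_\beta$ lie in $[0,n_{\beta'}-n_\beta]$. This gives the second bound.

Let $\gamma$ be optimal for $\xi$, and let $F_q(s)\in[0,n_\beta]$ be the expression in braces in (\ref{bell}). Take $u(q)=\gamma(q)$, and let $Q(s)$ be the least minimizer of $F_q(s)$. The successors under $Q'$ satisfy $V_\beta(\xi^q)\le\xi^q\alpha_\beta(\cdot,\gamma^q)$. Hence
\[
\Delta_\beta\big(\xi,(Q',u)\big)\le\int\big(F_{Q'(s)}(s)-F_{Q(s)}(s)\big)\,\xi(ds),
\]
which implies (\ref{robust}). \fin

For any code, $(1-\beta)\sum_t\beta^t\E\ell_t=(1-\beta)^2\sum_{T\ge1}T\beta^{T-1}J_T$. Therefore, whether or not the source is stationary,
\begin{equation}\label{abel}
\limsup_{\beta\uparrow1}\,(1-\beta)V_\beta(\xi_0)\le J^*.
\end{equation}

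The next lemma produces deterministic quantizers without any topology on the set of quantizers. We will also apply it to the restriction of a chain to an absorbing Borel set.

\begin{lem}\label{acoi}
Let $\zeta$ be a belief, and let $W:\Sp\to[0,\infty)$ be Borel, with $PW<\infty$ and $\zeta P^tW<\infty$ for all $t\ge0$. Suppose that $V_\beta(\zeta)<\infty$ and
\begin{equation}\label{lower}
V_\beta(\delta_s)\ge V_\beta(\zeta)-W(s)\qquad\text{for all $s$ and $\beta$}.
\end{equation}
Let $g$ be a finite limit point of $(1-\beta)V_\beta(\zeta)$ as $\beta\uparrow1$. Then there are a time-invariant code and a real function $h$ on the set $\mathcal C$ of beliefs that it reaches from $\zeta$, such that $h(\zeta)\le0$ and
\begin{equation}\label{acoibound}
\E_\xi\sum_{t<T}\ell_t\le Tg+h(\xi)+\xi P^TW,\qquad \xi\in\mathcal C,\quad T\ge1 .
\end{equation}
\end{lem}

\textbf{Proof.}
A {\em certificate} is a receiver $\gamma$ together with Borel functions $\psi_\omega:\Sp\to(-\infty,\infty]$, one for each word $\omega$ including the empty word, such that $\psi_\omega\ge-W$ and
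\begin{equation}\label{cert}
g+\psi_\omega(s)\ge\min_q\big\{\ell(s,\gamma(\omega q))+P\psi_{\omega q}(s)\big\}\qquad\text{for all }s,\omega.
\end{equation}
Given a sequence of certificates, pass to a subsequence along which the receivers converge, and take the pointwise lower limit of each $\psi_\omega$. The result is a certificate, for three reasons: a lower limit commutes with a finite minimum, $\ell(s,\cdot)$ is lower semicontinuous, and Fatou's lemma applies because $PW<\infty$.

Choose $\beta_k\uparrow1$ with $(1-\beta_k)V_{\beta_k}(\zeta)\to g$, and let $\gamma_k$ attain $V_{\beta_k}(\zeta)$. Put $\psi^k_\omega=\alpha_{\beta_k}(\cdot,\gamma_k^\omega)-V_{\beta_k}(\zeta)$. Since $\alpha_\beta(s,\gamma)\ge V_\beta(\delta_s)$, (\ref{lower}) gives $\psi^k_\omega\ge-W$. By (\ref{bell}),
\[
(1-\beta_k)V_{\beta_k}(\zeta)+\psi^k_\omega(s)=\min_q\big\{\ell(s,\gamma_k(\omega q))+\beta_kP\psi^k_{\omega q}(s)\big\}.
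\]
Also $\zeta\psi^k_\emptyset=0$. The same passage to lower limits now gives a certificate with $\zeta\psi_\emptyset\le0$.

For $\xi$ with $\xi W<\infty$, let $h(\xi)$ be the infimum of $\xi\psi_\emptyset$ over all certificates. Then $h(\xi)\ge-\xi W$ and $h(\zeta)\le0$. The infimum is attained, by the first paragraph and Fatou's lemma.

If $h(\xi)<\infty$, take a minimizing certificate. Define $\phi(\xi)=(Q,u)$ by letting $u(q)=\gamma(q)$ and letting $Q(s)$ be the least minimizer in (\ref{cert}) for $\omega=\emptyset$. For each $q$, the pair $(\gamma^q,\{\psi_{q\omega}\}_\omega)$ is again a certificate, so $\xi^q\psi_q\ge h(\xi^q)$. Integrating (\ref{cert}) gives
\begin{equation}\label{acoieq}
g+h(\xi)\ge\ell(\xi,\phi(\xi))+\sum_qp_q\,h(\xi^q).
\end{equation}
By (\ref{succ}), a belief reached from $\zeta$ in $t$ steps is bounded by a multiple of $\zeta P^t$. For such beliefs all the integrals of $W$ used here are finite, and (\ref{acoieq}) shows by induction that $h$ is finite on $\mathcal C$. Iterating (\ref{acoieq}) and using $\E_\xi h(\Xi_T)\ge-\xi P^TW$ gives (\ref{acoibound}). \fin

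\subsection{Proof of Theorem \ref{main}}

Here $s_t=\pi_t$ and $0\le\ell\le1$. Stationarity enters only through the following lemma.

\begin{lem}\label{restart}
Every code satisfies $J_T\ge J^*$ and $\E V_\beta(\Xi_t)\le V_\beta(\xi_0)$, for all $T$, $t$ and $\beta$.
\end{lem}

\textbf{Proof.}
Apply the first $T$ steps of the code afresh to each block of $T$ observations. By stationarity the resulting code has average cost $J_T$, so $J_T\ge J^*$.

Next, from time $t$ on, apply to $y_t,y_{t+1},\dots$ a code attaining $V_\beta(\xi_0)$. By stationarity its cost, discounted from time $t$, is $V_\beta(\xi_0)$. Conditionally on $q_{[0,t-1]}$, its symbols are adapted to a realization with initial law $\Xi_t$. By Lemma~\ref{disc}(i), its conditional cost is at least $V_\beta(\Xi_t)$. \fin

Define the Borel map $Z:\Sp\to\mathcal P(\Sp)$ by $Z(s)=P(\cdot\mid s)$, and put $z_t=Z(s_t)$.

\begin{lem}\label{perturb}
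Suppose that the law of $Z$ under $\xi$ is not purely atomic. Let $Q$ be a quantizer, $F$ a finite set of beliefs, and $\epsilon>0$. Then there is a quantizer $Q'$ with $\xi(Q'\neq Q)<\epsilon$ under which no successor of $\xi$ lies in $F$.
\end{lem}

\textbf{Proof.}
In some cell, say cell $1$, the set $E$ of points $s$ for which $Z(s)$ is not an atom has positive mass. On $E$ the measure $\xi$ is atomless and $Z$ is not almost surely constant. Measures on $\Sp$ are determined by countably many sets. Hence there is a Borel set $B$ such that $f=P(B\mid\cdot)$ is not almost surely constant on $E$. Choose $b_1<b_2$ such that $E\cap\{f\le b_1\}$ and $E\cap\{f\ge b_2\}$ have positive mass, and decrease $\epsilon$ below both masses.

We move subsets of $E$, of total mass less than $\epsilon$, from cell $1$ to other cells. At every stage and for every real $b$, the unmoved part of $E$ contains sets of arbitrarily small positive mass on which $f-b$ is strictly of one sign. Suppose that $f$ has mean $b$ on a cell. Adding such a set to the cell, or removing it from the cell, changes that mean by an arbitrarily small nonzero amount.

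By (\ref{succ}), the mean of $f$ on cell $q$ is $\xi^q(B)$. So it suffices to move all the means off the finite set $\{\zeta(B):\zeta\in F\}$. First give every cell positive mass. Then adjust cells $2,\dots,M$ in turn. Finally adjust cell $1$ by a transfer to cell $2$, small enough that the mean on cell $2$ stays off the finite set. \fin

We construct the code in two steps and evaluate it in a third.

\medskip\noindent{\bf Step (i): Regenerative beliefs.}
For $z\in\mathcal P(\Sp)$ let $\tau_z=\inf\{t\ge1:z_{t-1}=z\}$. Whenever $z_{t-1}=z$, the chain restarts at time $t$ with law $z$, independently of $\mathcal F_{t-1}$. These times therefore form a delayed, possibly terminating, renewal process. Call $z$ {\em positive} if $\E_z\tau_z<\infty$. By the elementary renewal theorem,
\begin{equation}\label{null}
\sum_{t<T}\PP_{\xi_0}(z_t=z)=o(T)\qquad\text{if $z$ is not positive}.
\end{equation}

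Let $\mathcal Z$ be the set of positive $z$ such that $\PP_{\xi_0}(z_t=z)>0$ for some $t$. It is countable and may be empty. For $z\in\mathcal Z$, let $H_z$ be the shift-invariant event that $z_t=z$ infinitely often. Under every initial law, $H_z=\{\tau_z<\infty\}$ almost surely.

Let $z,z'\in\mathcal Z$. If $\PP_z(\tau_{z'}<\infty)=0$, then $H_z$ and $H_{z'}$ are almost surely disjoint. Otherwise each of the i.i.d.\ cycles of $z$ contains a visit to $z'$ with a fixed positive probability, so $H_z\subset H_{z'}$ almost surely. In that case $\PP_z(H_z\cap H_{z'})=1$, so $\PP_{z'}(\tau_z<\infty)=1$ and the reverse inclusion holds too. Thus $\mathcal Z$ splits into classes. Choose one representative $z^i$ from each class and write $H_i,\tau_i$ for its event and time. Put
\[
H=\bigcup_iH_i,\qquad g_i=\liminf_{\beta\uparrow1}\,(1-\beta)V_\beta(z^i),\qquad G=\sum_ig_i1_{H_i},\qquad
\mathcal R=\{\xi:\PP_\xi(H)=1\}.
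\]
Every successor of $\xi$ is absolutely continuous with respect to $\xi P$. Hence $\mathcal R$ is closed under taking successors, for every action.

Given $\tau_i=t$ and $q_{[0,t-1]}$, the discounted cost of any code from time $t$ on is at least $\beta^tV_\beta(z^i)$. The events $\{\tau_i<\infty\}$ are almost surely disjoint, so with $\beta^\infty=0$,
\begin{equation}\label{regen}
V_\beta(\xi)\ge\sum_i\E_\xi[\beta^{\tau_i}]\,V_\beta(z^i)\qquad\text{for every }\xi.
\end{equation}

Fix $i$, and let $W(s)=\E_{\delta_s}\tau_i$ and $m=z^iW<\infty$. Conditioning on the first step gives $PW=W-1+m1_{\{Z=z^i\}}$ on the set $\{W<\infty\}$. This set is therefore absorbing, and it carries $z^i$. By the renewal theorem,
\[
z^iP^TW=m-T+m\sum_{t<T}\PP_{z^i}(z_t=z^i)=o(T).
\]
Since $1-\beta^{\tau}\le(1-\beta)\tau$ and $(1-\beta)V_\beta\le1$, inequality (\ref{regen}) implies (\ref{lower}) with $\zeta=z^i$.

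Apply Lemma~\ref{acoi} with $g=g_i$. It defines $\phi$ on a set $\mathcal C_i$ which contains $z^i$ and is closed under the resulting successors. Each $\xi\in\mathcal C_i$ is bounded by a multiple of some $z^iP^t$. So $\xi P^TW=o(T)$, and the average cost from $\xi$ is at most $g_i$. For the same reason $\PP_\xi(H_i)=1$, so the sets $\mathcal C_i$ are disjoint subsets of $\mathcal R$.

For $\xi\in\mathcal R\setminus\bigcup_i\mathcal C_i$, choose an index $i$ that maximizes $\xi(Z=z^i)$. Let $\phi(\xi)$ send $1$ on $\{Z=z^i\}$ and $2$ elsewhere, with any codebook. After the symbol $1$ the belief is $z^i$. Start from any $\xi\in\mathcal R$ and let $\eta$ be the entrance time of $\bigcup_i\mathcal C_i$. For each $i$,
\[
\PP_\xi(\eta>t,\ z_t=z^i)\le\PP_\xi(\eta>t,\ q_t=1)\le\PP_\xi(\eta=t+1).
\]
The right side is summable in $t$, so $\PP_\xi(\{\eta=\infty\}\cap H_i)=0$. Hence $\eta<\infty$ almost surely. Moreover $G=g_i$ almost surely on $\{\Xi_\eta\in\mathcal C_i\}$. Condition on the countably many values of $q_{[0,\eta-1]}$. Since the costs are bounded, the reverse Fatou lemma gives
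\begin{equation}\label{onR}
\limsup_{T\to\infty}\frac1T\,\E_\xi\sum_{t<T}\ell_t\le\E_\xi G,\qquad\xi\in\mathcal R.
\end{equation}

\medskip\noindent{\bf Step (ii): The other beliefs.}
Any belief that can occur is absolutely continuous with respect to some $\xi_0P^t$. Divide such beliefs outside $\mathcal R$ into two classes. Let $\xi\in\mathcal N$ if $\PP_\xi(z_j=z)>0$ for some $j\ge0$ and some $z$ that is not positive. Otherwise let $\xi\in\mathcal D$.

If $\xi\in\mathcal N$, with $j$ and $z$ as above, then under every code
\[
\PP(\Xi_t=\xi)\,\PP_\xi(z_j=z)\le\PP_{\xi_0}(z_{t+j}=z).
\]
By (\ref{null}) there is a function $R_\xi(T)=o(T)$, which does not depend on the code, such that
\begin{equation}\label{rare}
\sum_{t<T}\PP(\Xi_t=\xi)\le R_\xi(T).
\end{equation}

If $\xi\in\mathcal D$, every atom of the law of $Z$ under $\xi$ belongs to $\mathcal Z$. The event $z_0\in\mathcal Z$ implies $H$ almost surely, and $\PP_\xi(H)<1$. So this law is not purely atomic, and Lemma~\ref{perturb} applies to $\xi$. The successors of $\xi$ are absolutely continuous with respect to $\xi P$, so they lie in $\mathcal D\cup\mathcal R$. For $\xi\in\mathcal D$ we set $R_\xi\equiv1$; the construction below makes (\ref{rare}) true for these beliefs too.

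For $k\ge1$ let $n_k=\sqrt{k+1}$ and $\beta_k=1-1/n_k$. We define integers $0=T_0<T_1<\cdots$ and the remaining values of $\phi$ by induction on time. Suppose that the code is defined at all times before $T_{k-1}$. Let $F_{k-1}$ be the finite set of beliefs outside $\mathcal R$ that occur with positive probability at those times. Choose $T_k>T_{k-1}$ such that
\begin{equation}\label{Tk}
\sum_{\xi\in F_{k-1}}R_\xi(T)\le T/k\qquad\text{for all }T\ge T_k .
\end{equation}
For $t=T_{k-1},\dots,T_k-1$ in turn, consider each possible value $\xi\notin\mathcal R$ of $\Xi_t$ that has no action yet. Say that $\xi$ has {\em birth time} $t$ and {\em level} $k$. Give it an action with
\begin{equation}\label{greedy}
\Delta_{\beta_k}(\xi,\phi(\xi))\le1/k .
\end{equation}
If $\xi\in\mathcal D$, require also that none of its successors is a possible value of $\Xi_0,\dots,\Xi_t$. Such an action exists by (\ref{robust}) and Lemma~\ref{perturb}. A belief keeps its action whenever it occurs again, so the code is time-invariant.

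Once a path of beliefs is in $\mathcal D$, its birth time increases at every step until the path enters $\mathcal R$, which it never leaves. Hence each path visits a given $\xi\in\mathcal D$ at most once. This proves (\ref{rare}) on $\mathcal D$.

\medskip\noindent{\bf Step (iii): The cost of the code.}
Let $\sigma=\inf\{t:\Xi_t\in\mathcal R\}$. The event $\{\sigma\le t\}$ is determined by $q_{[0,t-1]}$. Condition on $q_{[0,\sigma-1]}$ and use (\ref{onR}), the shift invariance of $G$ and the reverse Fatou lemma. This gives
\begin{equation}\label{after}
\limsup_{T\to\infty}\frac1T\sum_{t<T}\E[\ell_t;\,\sigma\le t]\le\E[G;\,\sigma<\infty].
\end{equation}

To bound the cost before $\sigma$, let $k=k(T)$ satisfy $T_k\le T<T_{k+1}$, and put $\beta=\beta_k$. Then $k\to\infty$ with $T$, and $T\ge k$. Write $\Delta_t=\Delta_\beta(\Xi_t,\phi(\Xi_t))$. For $t<\min(\sigma,T)$, the level of $\Xi_t$ is at most $k+1$. If the level is $k$ or $k+1$, then (\ref{greedy}) and Lemma~\ref{disc}(ii) give $\Delta_t\le1/k+n_{k+1}-n_k$. Otherwise $\Xi_t\in F_{k-1}$ and $\Delta_t\le n_k$. By (\ref{rare}) and (\ref{Tk}),
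\begin{equation}\label{defect}
\frac1T\sum_{t<T}\E[\Delta_t;\,t<\sigma]\le\frac1k+(n_{k+1}-n_k)+\frac{n_k}k=:\epsilon_k\longrightarrow0 .
\end{equation}

Put $b_t=\E[V_\beta(\Xi_t);\,t<\sigma]\in[0,n_k]$. The definition of $\Delta_\beta$ and the inequality $V_\beta\ge0$ give
\[
\E[\ell_t;\,t<\sigma]\le b_t-\beta b_{t+1}+\E[\Delta_t;\,t<\sigma].
\]
Now $\sum_{t<T}(b_t-\beta b_{t+1})\le n_k+(1-\beta)\sum_{t<T}b_t$. Also $b_t\le V_\beta(\xi_0)-\E[V_\beta(\Xi_t);\,\sigma\le t]$ by Lemma~\ref{restart}. With (\ref{defect}), we obtain
\begin{equation}\label{before}
\frac1T\sum_{t<T}\E[\ell_t;\,t<\sigma]\le(1-\beta)V_\beta(\xi_0)-L_T+\frac{n_k}T+\epsilon_k,
\qquad L_T:=\frac{1-\beta}T\sum_{t<T}\E[V_\beta(\Xi_t);\,\sigma\le t].
\end{equation}

It remains to bound $L_T$ from below. Let $\tau_{i,t}=\inf\{j\ge1:z_{t+j-1}=z^i\}$. Applying (\ref{regen}) conditionally on $q_{[0,t-1]}$ gives
\[
L_T\ge\sum_i(1-\beta)V_\beta(z^i)\;\E\Big[\frac1T\sum_{t<T}\beta^{\tau_{i,t}}1_{\{\sigma\le t\}}\Big].
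\]
Fix an integer $N$. By the strong law for the renewal cycles, almost surely on $H_i$ the fraction of times $t<T$ with $\tau_{i,t}\le N$ tends to $\E_{z^i}\min(\tau_i,N)/\E_{z^i}\tau_i$. This ratio tends to $1$ as $N\to\infty$, while $\beta^N\to1$ as $T\to\infty$ for each $N$. So the expression in brackets tends to $1$ almost surely on $H_i\cap\{\sigma<\infty\}$. Fatou's lemma gives
\[
\liminf_{T\to\infty}L_T\ge\E[G;\,\sigma<\infty].
\]

By (\ref{abel}), the upper limit of the left side of (\ref{before}) is therefore at most $J^*-\E[G;\,\sigma<\infty]$. Adding (\ref{after}) gives $\limsup_TJ_T\le J^*$, and Lemma~\ref{restart} completes the proof. \fin

\subsection{Proof of Theorem \ref{rate}}

We show that initial information has bounded value on a suitable absorbing set of filters, and then apply Lemma~\ref{acoi}.

Measures on $\X$ are row vectors, and $|\cdot|$ is the sum of the absolute values of the entries of a vector or matrix. Let $A$ be the transition matrix and $\mu>0$ its invariant law. Let the observation laws have densities $\chi(y\mid j)$, $j\in\X$, with respect to a probability measure $\lambda$. Put $B_y(i,j)=A(i,j)\chi(y\mid j)$, and $B_\y=B_{y_1}\cdots B_{y_n}$ for $\y=(y_1,\dots,y_n)$. If the current filter is $p$, the next $n$ observations have density $|pB_\y|$ with respect to $\lambda^n$. They lead to the filter $p_\y=pB_\y/|pB_\y|$. Integrands below are taken to be zero where a filter in them is undefined.

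\medskip\noindent{\bf Step (i): An invariant subspace.}
Extend the stationary process to negative times. Let $\Lambda$ be the law of $\bar\pi_t=\PP(x_t\in\cdot\mid y_{(-\infty,t]})$. Let $L$ be the linear span of the support of $\Lambda$, and put $\Sp_0=L\cap\Sp$.

The pair $(\bar\pi_0,y_1)$ has law $\Lambda(dp)\,|pB_y|\,\lambda(dy)$, and $\bar\pi_1=(\bar\pi_0)_{y_1}\in L$ almost surely. Hence $pB_y\in L$ for $\Lambda\times\lambda$-almost every $(p,y)$. The span of any set of full $\Lambda$-measure contains $L$, so $LB_y\subset L$ for $\lambda$-almost every $y$. Thus $\Sp_0$ is absorbing. It carries $\xi_0$, because $\pi_0=\E[\bar\pi_0\mid y_0]$. Similarly $\mu=\E\bar\pi_0\in\Sp_0$.

For $v\in L$ put
\[
r_\y(v)=vB_\y-(vB_\y\mathbf 1)\,\mu_\y,\qquad N_n(v)=\int|r_\y(v)|\,\lambda^n(d\y).
\]
Then $N_n$ is a seminorm and $N_n(v)\le2|v|$. For $p\in\Sp_0$, the number $N_n(p)$ is the mean of $|p_\y-\mu_\y|$ when $\y$ has density $|pB_\y|$. By stationarity and martingale convergence,
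\begin{equation}\label{mart}
\int N_n\,d\Lambda=\E\big|\bar\pi_0-\PP(x_0\in\cdot\mid y_{[1-n,0]})\big|\longrightarrow0 .
\end{equation}
The functions $N_n$ are uniformly Lipschitz, so they tend to $0$ at each point of the support of $\Lambda$. That support contains a basis $v_1,\dots,v_d$ of $L$. Therefore
\begin{equation}\label{unif}
\theta_n:=\sup_{p\in\Sp_0}N_n(p)\longrightarrow0 .
\end{equation}

\medskip\noindent{\bf Step (ii): Summable forgetting on $\Sp_0$.}

\begin{lem}\label{forget}
There is $C_1<\infty$ such that, for all $p,p'\in\Sp_0$,
\[
\sum_{n\ge0}\int\min\big(|pB_\y|,|p'B_\y|\big)\,|p_\y-p'_\y|\,\lambda^n(d\y)\le C_1|p-p'|^{1/2}.
\]
\end{lem}

\textbf{Proof.}
We may assume that $d\ge2$. Put $v\wedge v'=v^\top v'-v'^\top v$, so that $|v\wedge v'|\le2|v||v'|$. For almost every $\y$, the map $X\mapsto B_\y^\top XB_\y$ preserves the span of $\{v\wedge v':v,v'\in L\}$, and it sends $v\wedge v'$ to $vB_\y\wedge v'B_\y$. Let $\kappa(\y)$ be its operator norm on that span, and put $a_n=\int\kappa(\y)^{1/2}\lambda^n(d\y)$. Then $a_0=1$ and $a_{n+m}\le a_na_m$.

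We have the identity
\[
v_iB_\y\wedge v_jB_\y=(v_iB_\y\mathbf 1)\,\mu_\y\wedge r_\y(v_j)+r_\y(v_i)\wedge v_jB_\y ,
\]
and $|v_iB_\y|\le|\mu B_\y|/\min_x\mu(x)$. The matrices $v_i\wedge v_j$ with $i<j$ form a basis of the span. Hence $\kappa(\y)\le C|\mu B_\y|\sum_i|r_\y(v_i)|$, with $C$ independent of $n$ and $\y$. The Cauchy--Schwarz inequality gives $a_n^2\le Cd\,\theta_n$, which tends to $0$ by (\ref{unif}). By submultiplicativity $a_n$ decays exponentially, so $\sum_na_n<\infty$.

For probability vectors $p,p'$, the row sums of $p\wedge p'$ are the entries of $p-p'$. Thus $|p-p'|\le|p\wedge p'|$, and since $|p-p'|\le2$ we get $|p-p'|\le(2|p\wedge p'|)^{1/2}$. Apply this to $p_\y,p'_\y$, and bound the minimum in the lemma by the geometric mean. The integrand is then at most
\[
\big(2\,|pB_\y\wedge p'B_\y|\big)^{1/2}\le\big(2\kappa(\y)\,|p\wedge(p'-p)|\big)^{1/2}\le2\kappa(\y)^{1/2}|p-p'|^{1/2}.
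\]
The lemma follows with $C_1=2\sum_na_n$. \fin

\medskip\noindent{\bf Step (iii): Bounded value of initial information.}
Choose $\epsilon>0$ with $C_1\epsilon^{1/2}\le1/2$. Fix $p^*$ in the support of $\Lambda$. Let $O$ be the open ball of radius $\epsilon/4$ about $p^*$, and put $\delta=\Lambda(O)/4>0$. By irreducibility and aperiodicity, there is $m$ with $pA^m\ge\mu/2$ for every probability vector $p$.

Start the filter chain at $p\in\Sp_0$ and let $\y=y_{[m+1,m+n]}$. The density of $\y$ is at least $|\mu B_\y|/2$. Under the density $|\mu B_\y|$, the law of $\mu_\y$ converges weakly to $\Lambda$, by (\ref{mart}). Moreover $\E|s_{m+n}-\mu_\y|=\E N_n(s_m)\le\theta_n$. Hence, for some $n$ that does not depend on $p$,
\begin{equation}\label{meet}
\PP_{\delta_p}\big(|s_{m+n}-p^*|\le\epsilon/2\big)\ge\tfrac38\Lambda(O)-4\theta_n/\epsilon\ge\delta .
\end{equation}

Fix $\beta$ and $\gamma$. For $p,p'\in\Sp_0$ define the Borel function
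\[
D(p,p')=\sup_\omega\big|\alpha_\beta(p,\gamma^\omega)-\alpha_\beta(p',\gamma^\omega)\big|,
\]
where $\omega$ ranges over all words, and let $\bar D=\sup D\le n_\beta$. By (\ref{bell}), for every coupling $(s_1,s_1')$ of $P(\cdot\mid p)$ and $P(\cdot\mid p')$,
\begin{equation}\label{couple}
D(p,p')\le|p-p'|+\beta\,\E D(s_1,s_1').
\end{equation}

First couple the two observations maximally. They differ with probability at most $|p-p'|$, so
\[
D(p,p')\le(1+\bar D)|p-p'|+\beta\int\min\big(|pB_y|,|p'B_y|\big)\,D(p_y,p'_y)\,\lambda(dy).
\]
Iterate this inequality. A product of minima is at most the minimum of the products, and the remainder after $j$ steps is at most $\beta^j\bar D$. Lemma~\ref{forget} then gives $D(p,p')\le(1+\bar D)C_1|p-p'|^{1/2}$. In particular, $D(p,p')\le(1+\bar D)/2$ when $|p-p'|\le\epsilon$.

Next take arbitrary $p,p'\in\Sp_0$, and apply (\ref{couple}) $m+n$ times with independent chains. By (\ref{meet}), the chains end within $\epsilon$ of each other with probability at least $\delta^2$. If $\bar D\ge1$, this gives
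\[
\bar D\le2(m+n)+\delta^2\,\frac{1+\bar D}2+(1-\delta^2)\bar D .
\]
In either case $\bar D\le K:=1+4(m+n)/\delta^2$. This constant does not depend on $\beta$, $\gamma$, $M$, $\U$ or $c$.

It follows that $\alpha_\beta(s,\gamma)\ge\xi_0\alpha_\beta(\cdot,\gamma)-K\ge V_\beta(\xi_0)-K$ for all $s\in\Sp_0$ and all $\gamma$. So (\ref{lower}) holds on $\Sp_0$ with $\zeta=\xi_0$ and $W\equiv K$. By (\ref{abel}), every limit point $g$ of $(1-\beta)V_\beta(\xi_0)$ is at most $J^*$. Lemma~\ref{acoi} gives a time-invariant code with $J_T\le J^*+K/T$, and Lemma~\ref{restart} gives $J_T\ge J^*$. \fin

\end{document}
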